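\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\proj}[1]{\mathsf{\Pi}^{#1}}
\newcommand{\Inc}{\mathsf{Z}}
\newcommand{\rQ}{\mathsf{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vect}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short construction of determinantal measures]{A short construction of determinantal probability measures on Grassmannians}
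\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Determinantal measures, Grassmannians, inertia, quaternion determinant}
\subjclass[2010]{60G55, 60D05, 15A15}

\begin{document}

\begin{abstract}
Kassel and L\'evy proved that a positive contraction of a split inner product space is the kernel of a unique determinantal probability measure on its Grassmannian. We give a short proof, which is the same over the real numbers, the complex numbers and the quaternions. Positivity comes from a count of dimensions, and the incidence measure from the dependence of a determinant on one diagonal entry. We also derive their mean projection theorem by expanding one vector in an orthonormal basis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

A determinantal point process (DPP) on a finite set is a random subset whose inclusion probabilities are the principal minors of a matrix. Kassel and L\'evy extended this notion from subsets to subspaces. Their \emph{determinantal linear processes} (DLP) are random subspaces of a real, complex or quaternionic inner product space, compatible with a given orthogonal decomposition. Their main theorem states that every self-adjoint operator $\op{k}$ with $0\leq\op{k}\leq1$ is the kernel of exactly one DLP \cite[Theorems 3.2 and 6.6]{KL}.\footnote{References to \cite{KL} follow the numbering of the arXiv version.} They give one construction over $\bR$ and $\bC$, and a different one over $\bH$.

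The purpose of this note is to prove the theorem by one short argument for all three fields, without assuming that DPP exist. The starting point is that, for every subspace $Q$, the quadratic form of $\op{k}-\proj{Q^\perp}$ is non-negative on $Q$ and non-positive on $Q^\perp$. Here $\proj{Q^\perp}$ is the orthogonal projection on $Q^\perp$. This fixes the sign of the determinant of the operator, and leaves very little to compute.

Let us recall what was known. The existence of DPP with Hermitian kernels goes back to Macchi \cite{Macchi} and Soshnikov \cite{Soshnikov}. The usual proofs treat special kernels first. One starts from projections and then uses a dilation \cite{Lyons,LyonsICM} or a mixture \cite{HKPV}, or one starts from the case $\op{k}<1$, where $\op{k}(1-\op{k})^{-1}$ is defined, and takes a limit. Poinas \cite[Section 3.2]{Poinas} gives a deformation argument for real kernels, which passes through non-symmetric matrices. For quaternionic DPP, Kargin \cite{Kargin} combines an integration lemma of Dyson, a quaternionic Cauchy--Binet formula and a mixture.

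The ingredients used here are classical. Our formula for the density is the inclusion-exclusion formula for DPP, see \cite[Section 8]{Lyons}, \cite[Section 2.3]{LyonsICM} and \cite{KT}. It appears for DLP in \cite{KL}, as a remark over $\bR$ and $\bC$, and over $\bH$ as a consequence of existence and of an expansion along the diagonal (their Proposition 6.9). Averaging over orthonormal bases is also an idea of \cite{KL}. The count of dimensions is the one that proves Sylvester's law of inertia, and it is applied to a type of matrix familiar in optimisation \cite{Vanderbei}. Uniqueness reflects the triangularity of the zeta function of a partially ordered set \cite{Rota}. Our contribution is to see that inertia allows the Hermitian form of the density to be taken as the definition, over all three fields, and that the remaining apparatus can then be dropped.

Section \ref{sec:overview} outlines the argument and compares it with that of \cite{KL}. Section \ref{sec:measures} contains the definitions and two elementary facts, and Section \ref{sec:DLP} the construction (Theorem \ref{thm:main}). Section \ref{sec:ext} is a complement on the mean projection theorem (Theorem \ref{thm:mean}). In Section \ref{sec:quat} we prove the classical property of the quaternion determinant which is needed for the statement of the main theorem to make sense over $\bH$. No result of \cite{KL} is used in the proofs.

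\section{Overview}\label{sec:overview}

\subsection{Finite determinantal point processes}

Let $K$ be a Hermitian matrix with $0\leq K\leq 1$. For a set $S$ of indices, let $P^S$ be the diagonal matrix with entries $1$ on $S$ and $0$ elsewhere. Give each set $I$ of indices the weight
\[(-1)^{|I^c|}\det(K-P^{I^c}).\]
If the matrix $K-P^{I^c}$ is invertible, it has exactly $|I^c|$ negative eigenvalues, so the weight is non-negative. Summing over the two possibilities $i\in I$ and $i\notin I$ deletes the $i$-th row and column. Hence the sets $I$ containing a given set $J$ have total weight equal to the principal minor $\det K^J_J$. This constructs the DPP, and the DLP is obtained by doing the same in a random basis.

\subsection{Comparison with the original proof}

There are three things to prove.

\begin{description}
\item[Positivity] Over $\bR$ and $\bC$, \cite{KL} uses a Schur complement for $0<\op{k}<1$, followed by a limit. Over $\bH$, it treats projections through their complex representation, and then dilates a general kernel. Here one count of dimensions applies to every kernel.
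\item[Incidence] Over $\bR$ and $\bC$, \cite{KL} uses a duality between flag manifolds (Lemma 2.4) and an integral formula for determinants (Proposition 2.8). Over $\bH$, it uses Dyson's recursion (Proposition 6.7 and Corollary 6.8) before averaging. Here we delete rows and columns as above, and average.
\item[Uniqueness] This is deduced in \cite{KL} from a M\"obius inversion formula on the Grassmannian (Proposition 2.6), which again relies on the duality of flags. Here it is enough to note that a proper subspace has smaller dimension.
\end{description}

The construction below never inverts a matrix, multiplies two determinants, or changes the kernel. It involves determinants of self-adjoint operators only, which is why it applies to quaternions unchanged.

\section{Invariant measures on Grassmannians}\label{sec:measures}

\subsection{Split spaces and their Grassmannians}

Let $E$ be an inner product space of finite dimension $d$ over $\bR$, $\bC$ or $\bH$. Scalars act on the right, and the inner product is linear in the second variable. We fix a \emph{splitting} $\sigma=(E_1,\ldots,E_s)$, that is, an orthogonal decomposition $E=E_1\oplus\ldots\oplus E_s$. A subspace $Q$ is \emph{adapted} if it is the sum of the spaces $Q\cap E_j$, and $\Gr(E,\sigma)$ is the compact space of adapted subspaces.

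For $Q$ adapted, let $\Un(Q,\sigma)$ be the product of the isometry groups of the spaces $Q\cap E_j$. Letting it act trivially on $Q^\perp$, we regard it as a subgroup of $G=\Un(E,\sigma)$. Integrals over these compact groups are with respect to their Haar probability measures.

The adapted subspaces $R\subseteq Q$ with prescribed dimensions $n_j=\dim(R\cap E_j)$ form an orbit of $\Un(Q,\sigma)$. We give this orbit its unique invariant measure of mass $\prod_j\binom{\dim(Q\cap E_j)}{n_j}$, and call $\nu^Q$ the sum of these measures, seen as a measure on $\Gr(E,\sigma)$. It is denoted by $\nu^{Q,\sigma_Q}$ in \cite{KL}. It gives mass $1$ to the null subspace, and mass $1$ to $Q$.

Let us fix an orthonormal basis $(e_1,\ldots,e_d)$ of $E$ made of bases of $E_1,\ldots,E_s$, and set $F_I=\Vect(e_i:i\in I)$ for $I\subseteq\{1,\ldots,d\}$. For all $u\in G$,
\begin{equation}\label{eq:nu}
\nu^{uF_I}=\int_{\Un(F_I,\sigma)}\sum_{J\subseteq I}\delta_{uvF_J}\dd v .
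\end{equation}
Indeed, the right-hand side is invariant under $u\Un(F_I,\sigma)u^{-1}=\Un(uF_I,\sigma)$, and counting the subsets $J$ shows that it gives each orbit the required mass. In particular,
\begin{equation}\label{eq:nuE}
\nu^E=\int_G\sum_{I\subseteq\{1,\ldots,d\}}\delta_{uF_I}\dd u .
\end{equation}

\subsection{Incidence measures}

\begin{definition}
The \emph{incidence measure} of a finite Borel measure $\mu$ on $\Gr(E,\sigma)$ is the finite measure $\Inc\mu=\int\nu^Q\dd\mu(Q)$.
\end{definition}

\begin{lemma}\label{lem:unique}
The measure $\Inc\mu$ determines $\mu$.
\end{lemma}

\begin{proof}
Let $B$ be a Borel set of adapted subspaces of dimension $n$. If $\dim Q\leq n$, then $\nu^Q(B)$ is $1$ for $Q\in B$ and $0$ otherwise. Therefore
\[\mu(B)=\Inc\mu(B)-\int_{\{\dim Q>n\}}\nu^Q(B)\dd\mu(Q),\]
and we conclude by descending induction on $n$, starting from $n=d$.
\end{proof}

\subsection{Two properties of determinants}

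Let $A$ be a Hermitian matrix. Over $\bR$ or $\bC$, $\det A$ has its usual meaning. Over $\bH$ it is, as in \cite{KL}, Moore's determinant
\begin{equation}\label{eq:Moore}
\det A=\sum_{\pi}\varepsilon(\pi)\prod_{(i_1\ldots i_r)\text{ cycle of }\pi}\Re(A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ri_1}),
\end{equation}
where $\pi$ runs over the permutations of the indices and $\varepsilon$ is the signature. The empty matrix has determinant $1$. We shall use only the following two properties.
\begin{itemize}
\item[(D1)] The matrix $A$ has an orthonormal basis of eigenvectors with real eigenvalues, and $\det A$ is the product of these eigenvalues.
\item[(D2)] If $A'$ is $A$ without its $i$-th row and column, then
\[\det A-\det(A-P^{\{i\}})=\det A'.\]
\end{itemize}
Property (D1) is standard, and a proof over $\bH$ is included in Section \ref{sec:quat}. It allows one to speak of the determinant of a self-adjoint operator. Property (D2) is read off the sum over permutations: the real entry $A_{ii}$ occurs only in the terms where $\pi$ fixes $i$, and these add up to $A_{ii}\det A'$.

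\begin{lemma}\label{lem:delete}
For every Hermitian matrix $A$ and every set $T$ of indices,
\[\sum_{S\subseteq T}(-1)^{|S|}\det(A-P^S)=\det A^{T^c}_{T^c},\]
where $A^{T^c}_{T^c}$ is $A$ without the rows and columns indexed by $T$.
\end{lemma}

\begin{proof}
This is clear if $T$ is empty. Otherwise, choose $i\in T$ and group each $S\not\ni i$ with $S\cup\{i\}$. By (D2) applied to $A-P^S$, we obtain the same sum for $A'$ and $T\setminus\{i\}$. The result follows by induction.
\end{proof}

\section{Determinantal linear processes}\label{sec:DLP}

\subsection{Existence and uniqueness}

Let $\op{k}$ be a self-adjoint operator on $E$. Its \emph{compression} to a subspace $R$ is the self-adjoint operator $\op{k}^R_R:x\mapsto\proj{R}\op{k}x$ on $R$.

\begin{definition}
A \emph{DLP on $(E,\sigma)$ with kernel $\op{k}$} is a Borel probability measure $\mu$ on $\Gr(E,\sigma)$ such that
\begin{equation}\label{eq:DLP}
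\mathrm{d}(\Inc\mu)(R)=\det\op{k}^R_R\dd\nu^E(R).
\end{equation}
\end{definition}

\begin{theorem}[Kassel--L\'evy]\label{thm:main}
Let $(E,\sigma)$ be a split inner product space over $\bR$, $\bC$ or $\bH$. Every self-adjoint operator $\op{k}$ on $E$ with $0\leq\op{k}\leq1$ is the kernel of exactly one DLP. Its density with respect to $\nu^E$ is
\[p(Q)=(-1)^{\dim Q^\perp}\det\big(\op{k}-\proj{Q^\perp}\big).\]
\end{theorem}

Over $\bR$ and $\bC$, multiplying $\op{k}-\proj{Q^\perp}$ on the right by $\proj{Q}-\proj{Q^\perp}$ gives the form $p(Q)=\det(\op{k}\proj{Q}+(1-\op{k})\proj{Q^\perp})$ of \cite[Proposition 3.3]{KL}.

\begin{proof}
Uniqueness is Lemma \ref{lem:unique}. The function $p$ is continuous, and we show that $\mu=p\,\nu^E$ is non-negative, satisfies \eqref{eq:DLP}, and has mass $1$.

1. Let $\op{a}=\op{k}-\proj{Q^\perp}$. If $\op{a}$ is singular, then $p(Q)=0$. Otherwise $E=E^+\oplus E^-$, where $E^+$ and $E^-$ are spanned by the eigenvectors of $\op{a}$ with positive and negative eigenvalues. Since
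\[\langle x,\op{a}x\rangle=\langle x,\op{k}x\rangle\geq0\ \text{ on }Q,\qquad
\langle x,\op{a}x\rangle=\langle x,(\op{k}-1)x\rangle\leq0\ \text{ on }Q^\perp,\]
we have $E^-\cap Q=E^+\cap Q^\perp=\{0\}$. Thus $\dim E^-\leq\dim Q^\perp$ and $\dim E^+\leq\dim Q$. The two inequalities add up to $d\leq d$, so they are equalities. Hence $\op{a}$ has $\dim Q^\perp$ negative eigenvalues, and $p(Q)>0$ by (D1).

2. Let $u\in G$ and $J\subseteq\{1,\ldots,d\}$. Lemma \ref{lem:delete}, applied to the matrix of $\op{k}$ in the basis $(ue_1,\ldots,ue_d)$ with $T=J^c$ and $S=I^c$, reads
\begin{equation}\label{eq:sum}
\sum_{I\supseteq J}p(uF_I)=\det\op{k}^{uF_J}_{uF_J}.
\end{equation}
On the other hand, \eqref{eq:nuE} and \eqref{eq:nu} give
\[\Inc\mu=\sum_I\int_Gp(uF_I)\,\nu^{uF_I}\dd u
=\sum_{I}\sum_{J\subseteq I}\int_{\Un(F_I,\sigma)}\int_Gp(uF_I)\,\delta_{uvF_J}\dd u\dd v .\]
As $uF_I=uvF_I$, taking $uv$ as the variable in the inner integral removes $v$. By \eqref{eq:sum},
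\[\Inc\mu=\int_G\sum_J\sum_{I\supseteq J}p(uF_I)\,\delta_{uF_J}\dd u
=\int_G\sum_J\det\op{k}^{uF_J}_{uF_J}\;\delta_{uF_J}\dd u .\]
In view of \eqref{eq:nuE}, this is \eqref{eq:DLP}.

3. For $J=\varnothing$, \eqref{eq:sum} says that $\sum_Ip(uF_I)=1$. By \eqref{eq:nuE}, $\mu$ has mass $1$.
\end{proof}

\subsection{Sampling}

The proof also gives the sampling procedure of \cite[Proposition 3.13]{KL}. Indeed,
\begin{equation}\label{eq:sampling}
\mu=\int_G\sum_Ip(uF_I)\,\delta_{uF_I}\dd u,
\end{equation}
and by \eqref{eq:sum}, the weights $p(uF_I)$ are those of the DPP whose kernel is the matrix of $\op{k}$ in the basis $(ue_1,\ldots,ue_d)$.

\section{Mean projection and the exterior algebra}\label{sec:ext}

In this section, the scalars are real or complex. We deduce from \eqref{eq:sum} and \eqref{eq:sampling} the mean projection theorem \cite[Theorems 4.14 and 5.9]{KL}. For DPP, its part of degree one is in \cite[Proposition 6.8]{Lyons}, and a second proof of the full statement, based on a Cramer rule for minors, is in \cite{KLmean}. Both that proof and ours come down to the Cauchy--Binet formula. We use it, as Lyons does, through an orthonormal basis of an exterior power, and we need to compute in the top degree only.

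Recall that $\ext^nE$ has the inner product $\langle x_1\wedge\ldots\wedge x_n,y_1\wedge\ldots\wedge y_n\rangle=\det(\langle x_i,y_j\rangle)$, and that the matrix entries of the operator $\ext\op{a}$ induced by $\op{a}$ on $\ext E$ are the minors of $\op{a}$. For a subspace $Q$, let $\omega_Q$ be the exterior product of an orthonormal basis of $Q$, chosen arbitrarily.

\begin{theorem}[Kassel--L\'evy]\label{thm:mean}
Let $H$ be a subspace of $E$, and let $\rQ$ be distributed according to the DLP with kernel $\op{k}=\proj{H}$. Almost surely $\rQ\oplus H^\perp=E$, and the projection $\op{P}^{\rQ}$ on $\rQ$ parallel to $H^\perp$ satisfies
\[\bE\big[\ext\op{P}^{\rQ}\big]=\ext\proj{H}.\]
Consequently, $\bE[\det(1+\op{a}\op{P}^{\rQ})]=\det(1+\op{a}\proj{H})$ for every operator $\op{a}$ on $E$.
\end{theorem}

\begin{proof}
1. Let $n=\dim H$. If $\dim Q=n$, the matrix $C$ of $\proj{H}:Q\to H$ in the chosen bases has determinant $\langle\omega_H,\omega_Q\rangle$, and the matrix of $\op{k}^Q_Q$ is $C^*C$. Since $\op{k}$ has rank $n$ and $p\geq0$, \eqref{eq:sum} gives $p(uF_I)=0$ for $|I|>n$, and then
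\[p(uF_I)=|\langle\omega_H,\omega_{uF_I}\rangle|^2\quad\text{for }|I|=n.\]
These vectors $\omega_{uF_I}$ form an orthonormal basis of $\ext^nE$. So these weights add up to $1$, and all the others vanish. By \eqref{eq:sampling}, $\proj{H}:\rQ\to H$ is almost surely bijective, which means that $\rQ\oplus H^\perp=E$.

2. The inverse of this bijection is the restriction of $\op{P}^{\rQ}$ to $H$, so that $(\ext\op{P}^{\rQ})\omega_H=\omega_{\rQ}/\langle\omega_H,\omega_{\rQ}\rangle$. Hence, by \eqref{eq:sampling},
\begin{equation}\label{eq:top}
\bE\big[(\ext\op{P}^{\rQ})\omega_H\big]=\int_G\sum_{|I|=n}\langle\omega_{uF_I},\omega_H\rangle\,\omega_{uF_I}\dd u=\omega_H .
\end{equation}
The terms with $p(uF_I)=0$ vanish in this sum, as they should, and every term has norm at most $1$, which ensures integrability.

3. Complete the chosen basis of $H$ to an orthonormal basis of $E$. The matrix of $\op{P}^{\rQ}$ has the form $\left(\begin{smallmatrix}1&0\\X&0\end{smallmatrix}\right)$, and that of $\proj{H}$ corresponds to $X=0$. Equation \eqref{eq:top} says that the mean of each $n\times n$ minor of $\left(\begin{smallmatrix}1\\X\end{smallmatrix}\right)$ is its value at $X=0$. Consider now any minor of the full matrix, with rows $S$ and columns $T$, and set $N=\{1,\ldots,n\}\setminus T$. It vanishes identically unless $T\subseteq\{1,\ldots,n\}$ and $S\cap N=\varnothing$. In that case, adding $N$ to its rows and columns changes it by a fixed sign, and produces an $n\times n$ minor of $\left(\begin{smallmatrix}1\\X\end{smallmatrix}\right)$. Its mean is therefore also its value at $X=0$.

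The last assertion follows from $\det(1+\op{a}\op{b})=\Tr(\ext\op{a}\circ\ext\op{b})$.
\end{proof}

\section{The quaternion determinant}\label{sec:quat}

Over $\bH$, property (D1) belongs to the classical theory of Moore's determinant, see \cite{Dyson,Aslaksen}. Given the spectral theorem, it is equivalent to the invariance of \eqref{eq:Moore} under changes of orthonormal basis, which is already presupposed by \eqref{eq:DLP}. This invariance is obtained in \cite{KL} from the literature on non-commutative determinants. Here is a direct proof.

\begin{proof}[Proof of \textup{(D1)} over $\bH$]
1. A Hermitian $d\times d$ matrix $A$ is symmetric for the real inner product $\Re\langle\cdot,\cdot\rangle$ on $\bH^d$. So $\bH^d$ is the sum of the spaces $\ker(A-\lambda)$ with $\lambda$ real, which are pairwise orthogonal quaternionic subspaces. Thus $A=UDU^*$, with $U$ unitary and $D$ real and diagonal. Since $\Re(xy)=\Re(yx)$, we have $\Re\Tr A^r=\Tr D^r$ for all $r\geq1$.

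2. We claim that \eqref{eq:Moore} vanishes on a Hermitian matrix with two equal columns $a\neq b$. Let $\pi$ be a permutation in which $a$ and $b$ lie in different cycles, and let $x$ and $y$ be the products of the entries along these cycles, starting from $a$ and $b$. In $(a\,b)\circ\pi$, the two cycles are merged into one, whose product is $xy$ because the columns are equal. The pairs $\{\pi,(a\,b)\circ\pi\}$ partition the permutations, and each contributes
\[\gamma\,\big(\Re(x)\Re(y)-\Re(xy)\big),\]
where $\gamma$ collects $\varepsilon(\pi)$ and the factors of the other cycles. Reversing the cycle of $b$ in $\pi$ is an involution which preserves $\gamma$ and $x$, and replaces $y$ by $\bar y$. It changes the sign of the contribution, since $\Re(xy)+\Re(x\bar y)=2\Re(x)\Re(y)$. This proves the claim.

3. By the claim, and because \eqref{eq:Moore} is unchanged when the indices are relabelled,
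\[d!\,\det A=\sum_{i_1,\ldots,i_d=1}^d\det(A_{i_ai_b})_{1\leq a,b\leq d}
=\sum_\pi\varepsilon(\pi)\prod_{c\text{ cycle of }\pi}\Re\Tr A^{|c|},\]
where $|c|$ is the length of $c$. The second equality is obtained by inserting \eqref{eq:Moore} and summing over the indices of each cycle. By the first step, the right-hand side is the same for $A$ and $D$. Hence $\det A=\det D$, which is the product of the eigenvalues.
\end{proof}

\section*{Concluding remarks}

The proof of Theorem \ref{thm:main} uses eigenvalues, compressions, and a compact group acting on orthonormal bases. These notions have counterparts in every Euclidean Jordan algebra, with idempotents in the role of subspaces. Does the construction carry over to that setting, and in particular to Hermitian $3\times3$ matrices over the octonions?

The monotone coupling of two DLP with kernels $\op{k}_1\leq\op{k}_2$ is deduced in \cite{KL} from the corresponding result for DPP. The operator $\op{k}-\proj{Q^\perp}$ is non-decreasing in both $\op{k}$ and $Q$. Could this lead to a direct proof?

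\end{document}
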